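\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage[e]{esvect}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
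\newcommand{\rL}{\mathrm{L}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eval}{\mathsf{ev}}
\newcommand{\del}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\shift}[1]{\langle #1\rangle}

\begin{document}

\title[Cyclic 2-representations via one triangle identity]
{Cyclic pretriangulated 2-representations via one triangle identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Laugwitz and
Miemietz which identifies cyclic compact pretriangulated $2$-representations,
up to dg idempotent completion, with $2$-representations on modules over dg
algebra $1$-morphisms. We observe that one of the two triangle identities of a
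compact left adjoint lifts to twisted complexes, and that this identity
suffices for the whole argument. In particular, the $2$-representation need not
be completed under cokernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Questions about categorical actions often become tractable once the action is
described by an algebra internal to the acting category. Ostrik \cite{Os} found
such a description for semisimple module categories. It was extended to finite
tensor categories, see \cite[Chapter~7]{EGNO}, and to fiat $2$-categories
\cite{MMMT}.

Laugwitz and Miemietz \cite{LM} established a differential graded (dg) version.
Let $\cC$ be a dg $2$-category with compact left adjoints, and let $\bfM$ be a
compact pretriangulated $2$-representation with a $\cC$-generator $X$. Their
main theorem \cite[Corollary~4.11]{LM} provides a dg equivalence
\[
\bfM^\circ\simeq\bfM_{\rA_X}.
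\]
Here $\bfM^\circ$ is the dg idempotent completion, $\rA_X=[X,X]$ is the internal
endomorphism algebra, and $\bfM_{\rA_X}$ is the thick closure of the free
$\rA_X$-modules.

The difficulty is that $\rA_X$ and the left adjoints belong to a completion
$\vv{\cC}$ of $\cC$ under cokernels, which does not act on $\bfM$. For this
reason, the proof in \cite{LM} also completes $\bfM$. It constructs cones in the
completions and an action of $\vv{\cC}$ on $\vv{\bfM}$, obtains $[X,-]$ as a
right adjoint, and moves $1$-morphisms past $[X,-]$ through a chain of
adjunction isomorphisms, whose coherence then has to be checked. The arguments
of \cite{MMMT} and of the recent paper \cite[Section~5]{MMV} likewise complete
the representation. The monadic approach, see \cite{SZ}, starts from the same
right adjoint. Stroi\'nski \cite{St} proves a $\Bbbk$-linear reconstruction
theorem without finiteness assumptions, by way of a biequivalence involving
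Tambara modules.

We show that only twisted complexes of $1$-morphisms ever have to act. The proof
has the following steps.
\begin{itemize}
\item In Lemma~\ref{lem:key}, we lift the unit of the adjunction for a
$1$-morphism $\rG$ along a presentation of its left adjoint. This yields a
twisted complex $\rL$ and $2$-morphisms $u\colon\one\to\rG\rL$ and
$c\colon\rL\rG\to\one$ with
\[
(\id_\rG\circ_0c)(u\circ_0\id_\rG)=\id_\rG .
\]
The lift $u$ need not be closed, and the other triangle identity may fail.
Neither property is needed.
\item We regard $[X,Y]$ simply as the dg module $\rF\mapsto\Hom(\rF X,Y)$. The
algebra structure, the module structures and the maps $\rG[X,Y]\to[X,\rG Y]$
all come from the product $f\cdot g=f\circ\rF(g)$. Adjoints do not enter their
definition or their coherence.
\item The displayed identity gives explicit inverses both for
$\rG[X,Y]\to[X,\rG Y]$ and for the effect of $[X,-]$ on morphism spaces, see
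Propositions~\ref{prop:theta} and~\ref{prop:ff}. The main theorem,
Theorem~\ref{thm:main}, follows by comparing thick closures. Its variant for
quasi-generators is Corollary~\ref{cor:quasi}.
\end{itemize}
We take the definitions from \cite{LM}, but none of its results. The completed
$2$-representation, the construction of cones in $\vv{\cC}$, the free-module
adjunction and the coherence diagram for adjoints
\cite[Lemmas~3.5, 2.8, 4.1 and Proposition~4.8]{LM} all drop out.

Several ingredients are known. The use of the functor $[X,-]$ is Ostrik's idea.
Describing an algebra by products on the values of a presheaf goes back to Day
\cite{Da}, and is applied to cyclic module categories in \cite{JP} and
\cite{St}, which are the closest precedents for Section~\ref{sec:algebra}. The
inverse in Proposition~\ref{prop:theta} is modelled on the one used in
\cite[Section~2.1]{DSS} to show that lax module functors over a rigid category
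are strong. Pairs $(u,c)$ satisfying a single triangle identity were considered
by Par\'e, see \cite[Exercise~IV.1.4]{McL} and also \cite[Tag~02CU]{Lu}.
Retracts by non-closed morphisms occur in the proof of
\cite[Proposition~4.14]{LM}. What we add is the lifting step, together with the
observation that the one identity which survives it proves the theorem.

Sections~\ref{sec:gen} and~\ref{sec:two} recall the definitions and prove three
short lemmas. The theorem is proved in Section~\ref{sec:alg}, and
Section~\ref{sec:ex} illustrates why the triangle identity is needed.

\section{Generalities}\label{sec:gen}

\subsection{Pretriangulated categories}\label{sec:pretri}

We work over a field $\Bbbk$ and refer to \cite{BK,Ke} for dg categories. A
\textbf{dg morphism} is a closed morphism of degree zero. The terms dg
isomorphism, dg idempotent and dg summand refer to such morphisms. A dg category
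is \textbf{pretriangulated} if it has a zero object, shifts, and cones of dg
morphisms, all understood up to dg isomorphism. Shifts, cones, finite direct
sums and dg summands are characterized by equations between morphisms, so every
dg functor preserves them. A full subcategory of a dg category is
\textbf{thick} if it is closed under dg isomorphisms and under these four
operations, whenever they exist in the ambient category.

We call $Y$ a \textbf{graded retract} of $Z$ if there are morphisms
$a\colon Y\to Z$ and $b\colon Z\to Y$ of degree zero, not necessarily closed,
with $ba=\id_Y$. The cone of a dg morphism $Y\to Z$ is a graded retract of
$Z\oplus Y\shift{1}$, since the two differ only in their differentials.

The \textbf{dg idempotent completion} $\C^\circ$ of $\C$ has an object $Y_e$ for
each dg idempotent $e$ of an object $Y$, with $\Hom(Y_e,Z_f)=f\Hom_\C(Y,Z)e$. It
is pretriangulated if $\C$ is. Indeed, shifts are inherited, and the cone of
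$g\colon Y_e\to Z_f$ is cut out of the cone of $g\colon Y\to Z$ by
$\mathrm{diag}(f,e)$.

\subsection{Compact objects}\label{sec:compact}

Let $\C$ be a small pretriangulated category. A \textbf{dg module} is a dg
functor from $\C^{\mathrm{op}}$ to complexes of vector spaces. We identify
objects of $\C$ with representable modules. By the Yoneda lemma, an element of
$\rP(\rF)$ is then a morphism $\rF\to\rP$.

The dg category $\vv{\C}$ of \textbf{compact objects} consists of dg modules
$\rP$ together with a presentation
\[
\rP_1\xrightarrow{\;d\;}\rP_0\xrightarrow{\;p\;}\rP\longrightarrow0
\]
as the cokernel of a dg morphism $d$ in $\C$. Its morphisms are all morphisms of
modules. We call $p$ the \textbf{cover} of $\rP$. Cokernels are computed
objectwise, which has two consequences.
\begin{enumerate}[(C1)]
\item Every homogeneous $x\colon\rF\to\rP$ with $\rF\in\C$ equals $p\alpha$ for
some $\alpha\colon\rF\to\rP_0$ of the same degree.
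\item Composition with $p$ identifies $\Hom(\rP,\rR)$ with the complex of those
$r\colon\rP_0\to\rR$ for which $rd=0$.
\end{enumerate}
Hence every morphism $\rP\to\rQ$ in $\vv{\C}$ lifts to a commutative square of
presentations, and a square induces zero precisely when its component
$\rP_0\to\rQ_0$ factors through $\rQ_1\to\rQ_0$. This recovers the description
of $\vv{\C}$ by diagrams in \cite[Section~2.3]{LM}, which follows Freyd
\cite{Fr}.

\begin{lemma}\label{lem:summand}
A dg summand of a compact object is compact.
\end{lemma}

\begin{proof}
Let $e$ be a dg idempotent of $\rP$. By (C1), $(1-e)p=p\phi$ for some
$\phi\colon\rP_0\to\rP_0$ of degree zero, and differentiating gives
$p\,\del\phi=0$. Let $D$ be the cone of the identity of $\rP_0\shift{-1}$. With
the appropriate sign, $\psi=(\pm\del\phi,\phi)\colon D\to\rP_0$ is a dg
morphism. The image of $p\psi$ is $(1-e)\rP$. Thus $e\rP\cong\rP/(1-e)\rP$ is
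the cokernel of $(d,\psi)\colon\rP_1\oplus D\to\rP_0$.
\end{proof}

\section{Dg \texorpdfstring{$2$}{2}-categories and their
\texorpdfstring{$2$}{2}-representations}\label{sec:two}

\subsection{Pretriangulated \texorpdfstring{$2$}{2}-representations}

In a \textbf{dg $2$-category} $\cC$, each $\cC(\ti,\tj)$ is a small dg category
and horizontal composition $\circ_0$ is a dg functor. We write vertical
composition as juxtaposition, so the interchange law reads
\[
(\alpha\circ_0\beta)(\alpha'\circ_0\beta')
=(-1)^{|\beta||\alpha'|}\,\alpha\alpha'\circ_0\beta\beta'.
\]

A \textbf{pretriangulated $2$-representation} $\bfM$ is a dg $2$-functor from
$\cC$ to pretriangulated categories. We abbreviate $\bfM(\rF)Y$, $\bfM(\rF)(g)$
and $\bfM(\alpha)_Y$ to $\rF Y$, $\rF(g)$ and $\alpha_Y$. The action extends to
the categories $\bfM^\circ(\tj)=\bfM(\tj)^\circ$ by
$\rF(Y_e)=(\rF Y)_{\rF(e)}$. For $X\in\bfM(\ti)$, let $\bfG_\bfM(X)(\tj)$ be the
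thick closure of $\{\rG X\mid\rG\in\cC(\ti,\tj)\}$ in $\bfM(\tj)$. These
categories are stable under the action. If $\bfG_\bfM(X)=\bfM$, then $X$ is a
\textbf{$\cC$-generator} and $\bfM$ is \textbf{cyclic}.

A \textbf{morphism} $\Phi\colon\bfM\to\bfN$ consists of dg functors
$\bfM(\tj)\to\bfN(\tj)$ and dg isomorphisms
$\theta_{\rG,Y}\colon\rG\Phi(Y)\to\Phi(\rG Y)$, natural in $\rG$ and $Y$, such
that
\begin{equation}\label{eq:coherence}
\theta_{\one,Y}=\id,\qquad
\theta_{\rK\rG,Y}=\theta_{\rK,\rG Y}\,\rK(\theta_{\rG,Y}).
\end{equation}
It is a \textbf{dg equivalence} if all its component functors are. In that case
their quasi-inverses $\Psi$ form a morphism as well. Its structure maps are the
unique ones compatible with the dg isomorphisms $\Phi\Psi\cong\mathrm{Id}$, and
they satisfy the axioms because $\Phi$ is faithful.

Twisted complexes of $1$-morphisms form a dg $2$-category $\ov{\cC}$, which acts
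on the categories $\ov{\bfM(\tj)}\simeq\bfM(\tj)$ by totalization. The
compactness conditions of \cite{LM} are formulated in terms of $\ov{\cC}$.
Passing to $\ov{\cC}$ does not change the thick closure of the objects $\rG X$,
since $\rG\mapsto\rG X$ is a dg functor. \emph{From now on we therefore write
$\cC$ for $\ov{\cC}$}, so that each $\cC(\ti,\tj)$ is pretriangulated.

The \textbf{principal} $2$-representation $\bfP_\ti$ is $\cC(\ti,-)$, with the
action given by composition.

\subsection{Compact \texorpdfstring{$1$}{1}-morphisms}

Set $\vv{\cC}(\ti,\tj)=\vv{\cC(\ti,\tj)}$. Let $\rP\in\vv{\cC}(\tj,\tk)$ and
$\rQ\in\vv{\cC}(\ti,\tj)$ be presented by $d$ and $d'$, with covers $p$ and $q$.
Their composite $\rP\rQ$ is defined as the cokernel of
\[
(d\circ_0\id,\ \id\circ_0d')\colon
\rP_1\rQ_0\oplus\rP_0\rQ_1\longrightarrow\rP_0\rQ_0 .
\]
The horizontal composite of two $2$-morphisms is induced by that of their lifts
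to the covers. Both bracketings of $\rP\rQ\rR$ are the same quotient of
$\rP_0\rQ_0\rR_0$, and we identify them. The axioms of a dg $2$-category then
descend from $\cC$ to $\vv{\cC}$. We view $\rG\in\cC(\ti,\tj)$ as a compact
object with cover $\id_\rG$.

The cover of $\rP\rQ$ is $p\circ_0q$. Thus a $2$-morphism out of $\rP\rQ$ is
determined by its values on the elements $x\circ_0y$, for $x\in\rP(\rF)$ and
$y\in\rQ(\rG)$, and similarly for three factors. The next lemma says which
values can be prescribed. It is the universal property of Day convolution
\cite{Da} in our setting.

\begin{lemma}\label{lem:pairing}
Let $\rR\in\vv{\cC}(\ti,\tk)$, and let
$B\colon\rP(\rF)\otimes\rQ(\rG)\to\rR(\rF\rG)$, for $\rF\in\cC(\tj,\tk)$ and
$\rG\in\cC(\ti,\tj)$, be chain maps such that
\[
B(x\alpha,y\beta)=(-1)^{|\alpha||y|}B(x,y)(\alpha\circ_0\beta)
\]
for $2$-morphisms $\alpha,\beta$ in $\cC$. Then there is a unique dg morphism
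$\rP\rQ\to\rR$ which sends each $x\circ_0y$ to $B(x,y)$.
\end{lemma}

\begin{proof}
The element $B(p,q)$ is closed of degree zero. It is annihilated by
$d\circ_0\id$ and $\id\circ_0d'$, because $pd=0$ and $qd'=0$. By (C2), there is
a unique dg morphism with $p\circ_0q\mapsto B(p,q)$. It sends
$p\alpha\circ_0q\beta=(p\circ_0q)(\alpha\circ_0\beta)$ to $B(p\alpha,q\beta)$,
and by (C1) this accounts for all $x$ and $y$.
\end{proof}

\subsection{Compact left adjoints}

\begin{definition}[{\cite[Definition~3.3(b)]{LM}}]\label{def:adj}
The dg $2$-category $\cC$ \textbf{has compact left adjoints} if every
$\rG\in\cC(\tj,\tk)$ admits ${}^*\rG\in\vv{\cC}(\tk,\tj)$ and dg morphisms
$\eta\colon\one_\tk\to\rG({}^*\rG)$ and
$\varepsilon\colon({}^*\rG)\rG\to\one_\tj$ satisfying the two triangle
identities.
\end{definition}

This hypothesis enters only through the following lemma, whose conclusion does
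not mention $\vv{\cC}$.

\begin{lemma}\label{lem:key}
Assume that $\cC$ has compact left adjoints, and let $\rG\in\cC(\tj,\tk)$.
\begin{enumerate}[(a)]
\item There are $\rL\in\cC(\tk,\tj)$ and $2$-morphisms
$u\colon\one_\tk\to\rG\rL$ and $c\colon\rL\rG\to\one_\tj$ of degree zero such
that
\begin{equation}\label{eq:triangle}
(\id_\rG\circ_0c)(u\circ_0\id_\rG)=\id_\rG .
\end{equation}
\item For a morphism $f\colon W\to\rG Y$ in any pretriangulated
$2$-representation, set $f^\flat=c_Y\,\rL(f)\colon\rL W\to Y$. Then, for all
$h\colon Y\to Z$,
\begin{equation}\label{eq:flat}
f=\rG(f^\flat)\,u_W
\qquad\text{and}\qquad
(\rG(h)f)^\flat=hf^\flat .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\colon\rL\to{}^*\rG$ be the cover. Then $\id_\rG\circ_0p$ is the cover
of $\rG({}^*\rG)$, so (C1) gives $u$ with $\eta=(\id_\rG\circ_0p)u$. Put
$c=\varepsilon(p\circ_0\id_\rG)$. The left-hand side of \eqref{eq:triangle} is
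then $(\id_\rG\circ_0\varepsilon)(\eta\circ_0\id_\rG)=\id_\rG$.

(b) As $u$ and $c$ have degree zero, they act by transformations which are
natural without signs. Hence
\[
\rG(f^\flat)u_W=\rG(c_Y)\,\rG\rL(f)\,u_W=\rG(c_Y)\,u_{\rG Y}\,f=f
\]
by \eqref{eq:triangle}, and
$(\rG(h)f)^\flat=c_Z\,\rL\rG(h)\,\rL(f)=h\,c_Y\,\rL(f)=hf^\flat$.
\end{proof}

\subsection{Compact \texorpdfstring{$2$}{2}-representations}

For $X\in\bfM(\ti)$ and $Y\in\bfM^\circ(\tj)$, the \textbf{internal hom} $[X,Y]$
is the dg module over $\cC(\ti,\tj)$ given by
\[
[X,Y](\rF)=\Hom_{\bfM^\circ(\tj)}(\rF X,Y).
\]
Given $f\colon\rF X\to Y$, we write $[f]\colon\rF\to[X,Y]$ for the corresponding
element. The module structure and the dg functor $[X,-]$ are then described by
\[
[f]\alpha=[f\alpha_X]\qquad\text{and}\qquad[X,g][f]=[gf].
\]

The $2$-representation $\bfM$ is \textbf{compact} if $[X,Y]$ is compact for all
objects $X,Y$ of $\bfM$, see \cite[Section~3.3]{LM}. There the condition is also
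phrased as the existence of a right adjoint to the extension of
$\rF\mapsto\rF X$ to compact objects. By the Yoneda lemma, the value of such an
adjoint at $Y$ is the module above. If $\bfM$ is compact, then so is the dg
summand $[X,Y_e]$ of $[X,Y]$, by Lemma~\ref{lem:summand}. Choosing
presentations, we obtain dg functors
\[
[X,-]\colon\bfM^\circ(\tj)\longrightarrow\vv{\cC}(\ti,\tj).
\]

\section{Modules over dg algebra \texorpdfstring{$1$}{1}-morphisms}
\label{sec:alg}

In this section, $\cC$ has compact left adjoints, $\bfM$ is a compact
pretriangulated $2$-representation, and $X\in\bfM(\ti)$ is any object.

\subsection{Products on internal homs}\label{sec:algebra}

A \textbf{dg algebra $1$-morphism} is an object $\rA\in\vv{\cC}(\ti,\ti)$ with
an associative multiplication and a unit, both of which are dg morphisms. A
\textbf{right $\rA$-module} is an object $\rP\in\vv{\cC}(\ti,\tj)$ with an
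associative and unital dg morphism $\rP\rA\to\rP$. Together with the
$2$-morphisms of all degrees that commute with the actions, these modules form
dg categories $\vv{\bfM}_\rA(\tj)$, on which $\cC$ acts by composition on the
left. As in \cite[Definition~4.2]{LM}, we let $\bfM_\rA(\tj)$ be the thick
closure in $\vv{\bfM}_\rA(\tj)$ of the free modules $\rG\rA$, for
$\rG\in\cC(\ti,\tj)$.

For morphisms $f\colon\rF Y\to Z$ and $g\colon\rG W\to Y$ in $\bfM^\circ$, put
\[
f\cdot g=f\,\rF(g)\colon\rF\rG W\longrightarrow Z.
\]
This product is a chain map, since $\rF$ acts by a dg functor. For
$\alpha\colon\rF'\to\rF$ and $\beta\colon\rG'\to\rG$, naturality of $\alpha$
gives
\begin{equation}\label{eq:natural}
(f\alpha_Y)\cdot(g\beta_W)=f\,\alpha_Y\,\rF'(g)\,\rF'(\beta_W)
=(-1)^{|\alpha||g|}(f\cdot g)(\alpha\circ_0\beta)_W .
\end{equation}
Set $\rA_X=[X,X]$. By \eqref{eq:natural} and Lemma~\ref{lem:pairing}, for
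$Y\in\bfM^\circ(\tj)$ and $\rG\in\cC(\tj,\tk)$ there are dg morphisms
\begin{align*}
\rho_Y&\colon[X,Y]\rA_X\to[X,Y],&[f]\circ_0[g]&\mapsto[f\cdot g],\\
\theta_{\rG,Y}&\colon\rG[X,Y]\to[X,\rG Y],&
\alpha\circ_0[h]&\mapsto[\alpha_Y\cdot h].
\end{align*}
In particular,
\begin{equation}\label{eq:theta}
\theta_{\rG,Y}(\id_\rG\circ_0[h])=[\rG(h)].
\end{equation}

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}[(a)]
\item The multiplication $\rho_X$ and the unit $[\id_X]$ make $\rA_X$ a dg
algebra $1$-morphism. The actions $\rho_Y$ make $[X,-]$ a dg functor
$\bfM^\circ(\tj)\to\vv{\bfM}_{\rA_X}(\tj)$.
\item The $\theta_{\rG,Y}$ are morphisms of $\rA_X$-modules, are natural in $Y$
and $\rG$, and satisfy \eqref{eq:coherence}.
\end{enumerate}
\end{lemma}

\begin{proof}
Each identity can be tested on horizontal composites of elements.

(a) For $f\colon\rF X\to Y$, $g\colon\rG X\to X$ and $h\colon\rH X\to X$, we
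have
\[
(f\cdot g)\cdot h=f\,\rF(g)\,\rF\rG(h)=f\cdot(g\cdot h),\qquad
f\cdot\id_X=f,\qquad\id_X\cdot g=g.
\]
These are the algebra and module axioms. For $s\colon Y\to Z$, the equality
$(sf)\cdot g=s(f\cdot g)$ says that $[X,s]$ is a morphism of modules.

(b) Let $h\colon\rH X\to Y$ and $x=\id_\rG\circ_0[h]$. Take
$t\colon\rF X\to X$, $s\colon Y\to Z$ and $\gamma\colon\rG\to\rG'$. In each row
of the following table, both sides of the identity send the given element to
the given value.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{identity}&\text{element}&\text{value}\\ \hline
\theta_{\rG,Y}(\id\circ_0\rho_Y)=\rho_{\rG Y}(\theta_{\rG,Y}\circ_0\id)
 &x\circ_0[t]&[\rG(h)\,\rG\rH(t)]\\
\theta_{\rG,Z}(\id\circ_0[X,s])=[X,\rG(s)]\,\theta_{\rG,Y}
 &x&[\rG(sh)]\\
\theta_{\rG',Y}(\gamma\circ_0\id)=[X,\gamma_Y]\,\theta_{\rG,Y}
 &x&[\gamma_Y\,\rG(h)]\\
\theta_{\rK\rG,Y}=\theta_{\rK,\rG Y}(\id_\rK\circ_0\theta_{\rG,Y})
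 &\id_\rK\circ_0x&[\rK\rG(h)]
\end{array}
\]
Finally, $\theta_{\one,Y}=\id$ by \eqref{eq:theta}.
\end{proof}

\begin{remark}
These are the algebra and module structures of \cite[Section~4.2]{LM}. The unit
is visibly the same. The action is defined there as the adjoint of
$\eval_{X,Y}\circ[X,Y](\eval_{X,X})$, where the evaluation maps in the completed
$2$-representation satisfy $\eval_{X,Y}\circ[f]_X=f$. Precomposing with
$([f]\circ_0[g])_X$ gives $f\,\rF(g)$, so that action equals $\rho_Y$.
\end{remark}

\subsection{The equivalence}

\begin{proposition}\label{prop:theta}
Each $\theta=\theta_{\rG,Y}$ is a dg isomorphism. Hence $[X,-]$ is a morphism of
dg $2$-representations $\bfM^\circ\to\vv{\bfM}_{\rA_X}$, and
$[X,\rG X]\cong\rG\rA_X$ as $\rA_X$-modules.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:structure}, it suffices to show that $\theta$ is bijective at
each $\rF\in\cC(\ti,\tk)$. Choose $\rL,u,c$ for $\rG$ as in
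Lemma~\ref{lem:key}. For $f\colon\rF X\to\rG Y$, define
\[
\sigma[f]=(\id_\rG\circ_0[f^\flat])(u\circ_0\id_\rF)\colon
\ \rF\longrightarrow\rG\rL\rF\longrightarrow\rG[X,Y].
\]
By \eqref{eq:theta} and \eqref{eq:flat}, we have
$\theta\sigma[f]=[\rG(f^\flat)u_{\rF X}]=[f]$.

Conversely, by (C1), every element of $\rG[X,Y]$ at $\rF$ has the form
$x=(\id_\rG\circ_0[h])\alpha$, where $[h]\colon\rH\to[X,Y]$ is the cover and
$\alpha\colon\rF\to\rG\rH$. Then $\theta x=[\rG(h)\alpha_X]$. Form
$\alpha^\flat\colon\rL\rF\to\rH$ in the principal $2$-representation
$\bfP_\ti$. By definition $(\alpha^\flat)_X=(\alpha_X)^\flat$, so the second
identity in \eqref{eq:flat} gives $[(\rG(h)\alpha_X)^\flat]=[h]\alpha^\flat$.
The first identity in \eqref{eq:flat}, applied in $\bfP_\ti$, now yields
\[
\sigma(\theta x)
=(\id_\rG\circ_0[h])(\id_\rG\circ_0\alpha^\flat)(u\circ_0\id_\rF)
=(\id_\rG\circ_0[h])\alpha=x.\qedhere
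\]
\end{proof}

Full faithfulness is now proved in the same way as the Yoneda lemma.

\begin{proposition}\label{prop:ff}
Let $Y,Z\in\bfM^\circ(\tj)$, and assume that $Y$ is a graded retract of $\rG X$
for some $\rG\in\cC(\ti,\tj)$. Then
\[
[X,-]\colon\Hom_{\bfM^\circ(\tj)}(Y,Z)\longrightarrow
\Hom_{\vv{\bfM}_{\rA_X}(\tj)}([X,Y],[X,Z])
\]
is an isomorphism of complexes.
\end{proposition}

\begin{proof}
This is a chain map, so we only need to prove bijectivity. Choose
$a\colon Y\to\rG X$ and $b\colon\rG X\to Y$ of degree zero with $ba=\id_Y$. If
$[X,s]=0$, then $[sb]=[X,s][b]=0$, and hence $s=sba=0$.

Now let $\varphi\colon[X,Y]\to[X,Z]$ be a morphism of $\rA_X$-modules, and
define $g\colon\rG X\to Z$ by $\varphi[b]=[g]$. Choose $\rL,u,c$ for $\rG$.
Given $f\colon\rF X\to Y$, put $t=(af)^\flat\colon\rL\rF X\to X$. By
\eqref{eq:flat}, we have $af=\rG(t)u_{\rF X}$, and therefore
\[
[f]=[b\,\rG(t)\,u_{\rF X}]=\rho_Y([b]\circ_0[t])(u\circ_0\id_\rF).
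\]
Since $\varphi$ commutes with the actions,
\[
\varphi[f]=\rho_Z([g]\circ_0[t])(u\circ_0\id_\rF)
=[g\,\rG(t)\,u_{\rF X}]=[gaf].
\]
Thus $\varphi=[X,ga]$.
\end{proof}

\begin{theorem}[{\cite[Proposition~4.10 and Corollary~4.11]{LM}}]
\label{thm:main}
Let $\cC$ be a dg $2$-category with compact left adjoints, $\bfM$ a compact
pretriangulated $2$-representation, and $X\in\bfM(\ti)$. Then $[X,-]$ restricts
to a dg equivalence of $2$-representations
\[
\bfG_{\bfM^\circ}(X)\longrightarrow\bfM_{\rA_X}.
\]
In particular, if $X$ is a $\cC$-generator of $\bfM$, then
$\bfM^\circ\simeq\bfM_{\rA_X}$.
\end{theorem}

\begin{proof}
Write $\bfN=\bfG_{\bfM^\circ}(X)$. Consider the objects of $\bfM^\circ(\tj)$
which are graded retracts of some $\rG X$. This class is closed under dg
isomorphisms and dg summands. It is closed under shifts and finite direct sums,
because $\cC(\ti,\tj)$ has them and $\rG\mapsto\rG X$ preserves them. By
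Section~\ref{sec:pretri}, it is then also closed under cones. It therefore
contains $\bfN(\tj)$, and Proposition~\ref{prop:ff} shows that $[X,-]$ is fully
faithful on $\bfN(\tj)$.

Being thick in $\bfM^\circ(\tj)$, the category $\bfN(\tj)$ is pretriangulated
and dg idempotent complete. Its essential image is therefore thick. Indeed,
every dg morphism or dg idempotent in the image comes from $\bfN(\tj)$, where
the corresponding cone or summand exists, and $[X,-]$ preserves all four
operations. By Proposition~\ref{prop:theta}, the essential image contains every
$\rG\rA_X$, so it contains $\bfM_{\rA_X}(\tj)$. Conversely, the objects sent
into $\bfM_{\rA_X}(\tj)$ form a thick subcategory which contains every $\rG X$,
and hence all of $\bfN(\tj)$. The morphism of Proposition~\ref{prop:theta} thus
restricts to a dg equivalence $\bfN\to\bfM_{\rA_X}$.

If $X$ is a $\cC$-generator, then $\bfN(\tj)$ contains $\bfM(\tj)$. As it is
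closed under dg summands, it equals $\bfM^\circ(\tj)$.
\end{proof}

\subsection{Quasi-generators}

Taking $H^0$ of all morphism complexes of $\bfM$ gives the \textbf{homotopy
$2$-representation} $\bfK\bfM$. The object $X$ is a
\textbf{$\cC$-quasi-generator} if the inclusion $\bfK\bfG_\bfM(X)\to\bfK\bfM$ is
an equivalence.

\begin{corollary}[{\cite[Corollary~4.22]{LM}}]\label{cor:quasi}
If $X$ is a $\cC$-quasi-generator, then $[X,-]$ induces an equivalence
$(\bfK\bfM)^\circ\simeq(\bfK\bfM_{\rA_X})^\circ$ of the idempotent completions.
\end{corollary}

\begin{proof}
The category $\bfG_\bfM(X)(\tj)^\circ$ is pretriangulated and dg idempotent
complete, so its closure under dg isomorphisms in $\bfM^\circ(\tj)$ is
$\bfG_{\bfM^\circ}(X)(\tj)$. By Theorem~\ref{thm:main}, the morphism
$\bfK\bfG_\bfM(X)\to\bfK\bfM_{\rA_X}$ induced by $[X,-]$ is therefore fully
faithful, and every object of its target is a summand of an object in its image.
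Hence it becomes an equivalence after idempotent completion. By assumption, its
source is equivalent to $\bfK\bfM$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Principal \texorpdfstring{$2$}{2}-representations}

The identity \eqref{eq:triangle} can be recovered from the conclusion of
Proposition~\ref{prop:theta}. Let $\cC$ be any dg $2$-category for which
$\bfP_\tj$ is compact, and take $X=\rG\in\bfP_\tj(\tk)$ and $Y=\one_\tj$. The
map $\theta\colon\rG[\rG,\one_\tj]\to[\rG,\rG]$ is defined without reference to
adjoints. Suppose that its image contains
$[\id_\rG]\colon\one_\tk\to[\rG,\rG]$. By (C1), a preimage of degree zero has
the form $(\id_\rG\circ_0[c])u$, where $[c]\colon\rL\to[\rG,\one_\tj]$ is the
cover. Applying $\theta$ gives precisely \eqref{eq:triangle}.

\subsection{An idempotent \texorpdfstring{$1$}{1}-morphism}

Theorem~\ref{thm:main} fails without the hypothesis on adjoints, as does its
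abelian counterpart, cf.~\cite[Example~2.20]{DSS}. Consider the $2$-category
with one object, two $1$-morphisms $\one$ and $\rE=\rE\rE$, and no nonzero
$2$-morphisms other than scalar multiples of identities. Let $\cC$ be its dg
$2$-category of twisted complexes. A dg module amounts to a pair of complexes,
namely its values at $\one$ and $\rE$, and it is representable if both are
finite-dimensional. Hence every $2$-representation with finite-dimensional
morphism complexes is compact.

Let $\bfM$ consist of the finite-dimensional complexes of vector spaces, with
$\rE$ acting by zero. It has the $\cC$-generator $X=\Bbbk$, and
$\rA_X\cong\one$. Since $\rE\rA_X\cong\rE$ is nonzero, $\bfM_{\rA_X}$ is not dg
equivalent to $\bfM^\circ$. Accordingly, \eqref{eq:triangle} has no solution for
$\rG=\rE$, because $\Hom(\one,\rE\rL)=0$ for all $\rL$.

The principal $2$-representation is compact in this example. So compactness of
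the principal $2$-representations does not imply the existence of compact left
adjoints, contrary to one implication stated in \cite[Lemma~3.9]{LM}. This does
not affect \cite[Corollary~4.11]{LM}, which assumes the condition of
Definition~\ref{def:adj}.

\end{document}
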